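\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Tm}{\mathbb{T}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\title{Merging characteristics and the Hamilton-Jacobi equation:\\
a least action principle without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a least action principle for viscosity solutions of Hamilton-Jacobi equations with a non-convex Hamiltonian. Characteristics are allowed to merge when they meet, with conservation of momentum. Whenever the equation propagates a semi-concavity bound, the viscosity solution is the minimum of the mean action of such families of characteristics. This holds in short time for every Hamiltonian, and for all times in an open class of non-convex Hamiltonians. The formulas of Lax-Oleinik and Hopf are special cases. We deduce a variational principle of Mather type for the effective Hamiltonian in this class, and exhibit a singularity whose shape evolves by the heat equation.
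\end{abstract}

\section{Introduction}

We study the viscosity solution $v$ of the equation
\begin{equation}\tag{HJ}\label{HJ}
\partial_t u+H(t,x,\partial_x u)=0,\qquad t>0,\ x\in\Rm^d,
\end{equation}
with a Lipschitz initial condition $u_0$. A \emph{characteristic} is a solution $(q,p,z)$ of
\begin{equation}\tag{HS}\label{HS}
\dot q=\partial_pH,\qquad \dot p=-\partial_qH,\qquad \dot z=L:=p\cdot\partial_pH-H,
\end{equation}
and its component $(q,p)$ is an \emph{orbit}. We write $H_t=H(t,\cdot,\cdot)$ and $v_t=v(t,\cdot)$. The value of a quadratic form $B$ on a vector $\xi$ is denoted by $B[\xi]$, and the Clarke differential of $u$ by $Du$. Throughout, we assume:

\begin{hyp}\label{h1}
$H$ is $C^2$ and, for some $A>0$,
$$
|d^2H_t|\le A,\qquad |dH_t|\le A(1+|p|),\qquad |H|+|\partial_tH|\le A(1+|p|)^2 .
$$
\end{hyp}

If $H$ is convex in $p$, then $v(t,x)$ is the least value of $z(t)$ among the characteristics which start from
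$$
\Gamma(u_0):=\{(q,p,u_0(q)):\ p\in Du_0(q)\}
$$
and reach $x$ at time $t$. Without convexity, $v(t,x)$ need not be the action of any characteristic \cite{Roos2}. The variational solutions $g$ do have this property, and it is an old problem to understand how the two notions are related. For semi-concave $u_0$ and small $t$, Bernard \cite{Ber} proved that $g$ is still the least action of a characteristic, that $v$ is semi-concave, and that $v\le g$. Our goal is to compute $v$.

The missing operation is the inelastic collision. Let $(\mW_t)_{t\ge0}$ be the smallest family of subsets of $\Rm^d\times\Rm^d\times\Rm$ such that:
\begin{enumerate}
\item $\Gamma(u_0)\subset\mW_0$;
\item the flow of (\ref{HS}) sends $\mW_s$ into $\mW_t$ for $s\le t$;
\item for each $t$ and $q$, the set $\{(p,z):(q,p,z)\in\mW_t\}$ is convex.
\end{enumerate}
A point of $\mW_t$ is the root of a finite \emph{tree}. Particles of total mass one leave $\Gamma(u_0)$ and follow (\ref{HS}). Particles which meet may stick together, and then take their mean momentum and their mean action. Limits of trees are described as follows.

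\begin{defn}
A \emph{martingale orbit} ending at $(t,x)$ is a bounded, jointly measurable process $\gamma(s)=(q(s),p(s))$, $0\le s\le t$, adapted to a \emph{decreasing} family $(\mF_s)$ of complete $\sigma$-algebras, such that for each $s$
\begin{equation}\label{mart}
q(s)=x-\int_s^t\partial_pH(r,\gamma(r))\,dr,\qquad
p(s)=\Em\Big(p(0)-\int_0^s\partial_qH(r,\gamma(r))\,dr\ \Big|\ \mF_s\Big).
\end{equation}
It is a \emph{martingale characteristic} if $p(0)\in Du_0(q(0))$ almost surely. We then set
$$
z(s)=\Em\Big(u_0(q(0))+\int_0^sL(r,\gamma(r))\,dr\ \Big|\ \mF_s\Big),
$$
and call $\mA(\gamma)=\Em\, z(t)$ its \emph{action}.
\end{defn}

A tree is a martingale characteristic. The probability space is the set of leaves, weighted by their masses, and $\mF_s$ is the partition into the clusters present at time $s$. Its action is the coordinate $z$ of its root.

\begin{hyp}\label{h2}
There is a $C^1$ curve $R(s)$, $0\le s\le T$, of non-negative symmetric matrices such that
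\begin{equation}\tag{R}\label{R}
\dot R(s)[\eta]\le d^2H_s(q,p)[(R(s)\eta,\eta)]\qquad\text{for all } s,q,p,\eta,
\end{equation}
and such that $\eta\mapsto u_0(x+R(0)\eta)-\frac12R(0)[\eta]$ is concave for each $x$.
\end{hyp}

When $R(0)$ is invertible, the last condition says that $u_0$ is $R(0)^{-1}$-semi-concave. Here $u$ is called $B$-semi-concave if $u(x)-\frac12B[x]$ is concave.

\begin{thm}\label{main}
Under Hypotheses \ref{h1} and \ref{h2}, for each $(t,x)\in[0,T]\times\Rm^d$,
$$
v(t,x)=\min\big\{\mA(\gamma):\ \gamma\text{ is a martingale characteristic ending at }(t,x)\big\}.
$$
\end{thm}

Hypothesis \ref{h2} holds in each of the following situations.
\begin{enumerate}
\item[(a)] $H$ is arbitrary, $u_0$ is $bI$-semi-concave, and $T=\arctan(1/b)/A$. Take $R(s)=\tan(A(T-s))I$. This is the setting of \cite{Ber}.
\item[(b)] $H$ is convex in $p$, and $u_0$ and $T$ are arbitrary. Take $R=0$. This is the setting of the Lax-Oleinik formula.
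\item[(c)] $H=H(t,p)$, $u_0$ is concave, and $T$ is arbitrary. Take $R(s)=A(T+1-s)I$. This is the setting of the Hopf formula.
\item[(d)] $H(t,q,p)=G(t,q-Rp,p)$, where $R$ is a constant positive definite matrix and $G$ is convex in its last variable, $u_0$ is $R^{-1}$-semi-concave, and $T$ is arbitrary.
\end{enumerate}
An example of (d) is $H=\frac12|p|^2+W(q-rp)$ with $r>0$ and $W$ smooth and periodic. For large $r$ and non-constant $W$, it is neither convex nor quasi-convex in $p$. All sufficiently $C^2$-small perturbations of this Hamiltonian are still of type (d).

When $R$ is invertible, we can describe the minimizers.

\begin{thm}\label{struct}
Assume in addition that $R(s)$ is positive definite on $[0,T]$, and set $B=R^{-1}$.
\begin{enumerate}
\item[(i)] We have $v(t,x)=\inf\{z:(x,p,z)\in\mW_t\}$. For large $n$, the infimum is reached within $C/n$ by a tree in which at most $d+1$ branches merge at a time, and only at the times $kt/n$.
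\item[(ii)] The function $v_t$ is $B(t)$-semi-concave, and $Dv_t(x)$ is the set of the final momenta $\Em\,p(t)$ of the minimizers ending at $(t,x)$.
\item[(iii)] Minimizers run on the graph of $v$: for each $s$, we have $z(s)=v(s,q(s))$ and $p(s)\in Dv_s(q(s))$ almost surely.
\end{enumerate}
\end{thm}

Thus, in the setting of \cite{Ber}, the variational solution is the lower boundary of the wave front, and the viscosity solution is the lower boundary of the smallest forward invariant and fiberwise convex set containing it. The difference $g-v$ is exactly what is gained by merging.

For instance, take $d=1$, $H=\frac12\sin(\pi t)p^2$ and $u_0=-|x|$. All ordinary characteristics ending at $(2,0)$ have action $0$. But the two which start at $\mp2/\pi$ with momenta $\pm1$ meet at the origin at time $1$, with action $-1/\pi$. If they merge with equal masses, they remain at rest. This tree is optimal by (\ref{hopf}) below, so $v(2,0)=-1/\pi<0=g(2,0)$.

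Inequality (\ref{R}) is not a technical assumption:

\begin{thm}\label{conv}
Let $B(s)$, $0\le s\le T$, be a $C^1$ curve of positive definite matrices. The viscosity evolution from time $s$ to time $t$ sends Lipschitz $B(s)$-semi-concave functions to $B(t)$-semi-concave functions for all $0\le s\le t\le T$ if and only if $R=B^{-1}$ satisfies (\ref{R}).
\end{thm}

It is classical that a least action principle implies semi-concavity estimates. Theorems \ref{main} and \ref{conv} give a converse: each estimate of this form comes from a least action principle.

We do not obtain a formula for all data and all times, and Theorem \ref{main} is false in that generality. For $H=-p^2/2$ and $u_0=b\sqrt{1+x^2}$, it applies with $R(s)=1/b-s$ up to $T=1/b$. For $t>1/b$, the value $v(t,0)=\max_y(u_0(y)-y^2/2t)$ exceeds the action $b$ of the characteristic at rest. Symmetric statements, with a maximum, hold for semi-convex data.

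Our first application is to the effective Hamiltonian $\bar H$ of \cite{LPV}. For an autonomous $H$ on $\Tm^d\times\Rm^d$, set $X_Hf=\partial_qf\cdot\partial_pH-\partial_pf\cdot\partial_qH$. Let $\mM$ be the set of compactly supported probability measures $\mu$ such that $\int X_Hf\,d\mu\ge0$ for every smooth function $f$ which is convex in $p$.

\begin{thm}\label{mather}
Let $H$ be autonomous, periodic in $q$ and coercive in $p$. Assume that $G(y,p):=H(y+Rp,p)$ is convex in $p$ for some positive definite $R$. Then
$$
\bar H(P)=\max_{\mu\in\mM}\int(P\cdot\partial_pH-L)\,d\mu=\inf_\varphi\max_y G(y,P+d\varphi(y)),
$$
where $\varphi$ runs over the smooth periodic functions such that $d^2\varphi\ge-R^{-1}$. In particular, $\bar H$ is convex.
\end{thm}

Measures of this type were constructed for general coercive Hamiltonians by Cagnetti, Gomes and Tran \cite{CGT}. The new point is the optimality principle, which extends that of Mather \cite{Mather}.

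Our second application shows that finite trees do not suffice in Theorem \ref{main}, and that a singularity of a first order equation can carry a parabolic equation. We identify $\Rm^5$ with $\mathbb C^2\times\Rm$.

\begin{thm}\label{heat}
There is a smooth Hamiltonian $H(t,p)$, $p\in\Rm^5$, with the following property. Given a smooth real function $\varphi$ on the circle, let $c(t,\theta)$ solve
$$
\partial_tc=\partial_\theta^2c,\qquad c(0,\theta)=(e^{i\theta},e^{2i\theta},\varphi(\theta)),
$$
and let $u_0(x)=\min_\theta c(0,\theta)\cdot x$. Then, for each $t>0$, the set $Dv_t(0)$ is the convex hull of the curve $c(t,\cdot)$. Each minimizer ending at $(t,0)$ satisfies $p(s)=c(s,\theta(s))$ for almost all $s$, where $\theta$ is a Brownian motion in reversed time.
\end{thm}

Let us compare with earlier representations of $v$. The formula of Evans and Souganidis \cite{ES} is always valid, but it requires the strategies of a two-player game. Wei \cite{Wei}, see also \cite{Roos}, obtains $v$ as a limit of iterated variational solutions. Our trees are built by such an iteration, combined with the description of one step given in \cite{Ber}. Evans \cite{Ev1,Ev2} expresses $v$ through averages over generalized characteristics. These are defined from the solution itself, by vanishing viscosity, rather than selected by a minimization.

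The idea of optimizing over martingales comes from game theory. It appears in the stochastic program synthesis of Krasovskii and Tret'yakov \cite{KT,KK}, for linear dynamics and convex payoffs, and in the work of Cardaliaguet and Rainer \cite{CR} on incomplete information. Case (c) of Theorem \ref{main} is essentially due to these authors, and \cite{CR} contains examples of optimal martingales of various types. For $H=H(p)$, formulas using only partial convexity are given in \cite{BF} and, recently, in \cite{CM}. For state-dependent non-convex Hamiltonians, a Hopf formula over ordinary characteristics was conjectured in \cite{CDOY} under a pseudo-convexity condition; see \cite{YD} for the obstacles. To our knowledge, no exact minimization formula was known for a general Hamiltonian, even in case (a).

Section \ref{secC} collects standard facts. In Section \ref{secL}, we show that all martingale characteristics lie above $v$. In Section \ref{secT}, we construct almost optimal trees. Theorems \ref{main}, \ref{struct} and \ref{conv} are proved in Section \ref{secP}, Theorem \ref{mather} in Section \ref{secE}, and Theorem \ref{heat} in Section \ref{secH}, where we also recover the Hopf formula.

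\section{The Cauchy problem}\label{secC}

\subsection{Solutions and orbits}

Under Hypothesis \ref{h1}, each Lipschitz $u_0$ gives rise to a unique viscosity solution which is Lipschitz on $[0,T]\times\Rm^d$ for all $T$. If $w$ is a Lipschitz sub-solution and $v$ a Lipschitz super-solution, then $\sup(w_t-v_t)$ is non-increasing in $t$. If $u_0$ is $C^2$ with bounded second derivative, then $v$ is $C^2$ for a short time, and the graph of $dv_t$ is transported by the flow. See \cite{Ber,Roos} for these facts.

The flow of (\ref{HS}) is $C^1$. By Gronwall's lemma, both orbits and martingale orbits satisfy
\begin{equation}\label{gron}
1+\|p(t)\|_\infty\le(1+\|p(s)\|_\infty)\,e^{A(t-s)}\qquad(s\le t),
\end{equation}
where the norm is the essential supremum over the probability space.

For a martingale orbit, the process $m(s)=p(s)-\int_s^t\partial_qH\,dr$ satisfies $m(s)=\Em(m(0)\,|\,\mF_s)$. Its increments are orthogonal. Hence, for each subdivision $(s_k)$ of step at most $h$,
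\begin{equation}\label{incr}
\sum_k\int_{s_k}^{s_{k+1}}\Em|p(s)-p(s_k)|^2\,ds\le Ch,
\end{equation}
where $C$ depends only on $A$, on $t$ and on the bound of $p$.

\subsection{Semi-concave functions}

If $u$ is $B$-semi-concave, then $Du(q)$ is the super-differential of $u$ at $q$, and $p\in Du(q)$ if and only if
$$
u(y)\le u(q)+p\cdot(y-q)+\tfrac12B[y-q]\qquad\text{for all }y.
$$
We shall use the following fact on marginal functions \cite[Theorem 3.4.4]{CS}. Let $u(y)=\min_{a\in K}F(y,a)$, where $K$ is compact and $F$ and $\partial_yF$ are continuous. Then $u$ is locally Lipschitz, and its super-differential at $y$ is the convex hull of the vectors $\partial_yF(y,a)$, where $a$ is a minimizer. This set coincides with $Du(y)$.

\subsection{The Riccati inequality}

If $R$ is positive definite and $B=R^{-1}$, the substitution $\xi=R\eta$ turns (\ref{R}) into
\begin{equation}\tag{B}\label{B}
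\dot B(s)[\xi]+d^2H_s(q,p)[(\xi,B(s)\xi)]\ge0 .
\end{equation}

\begin{lem}\label{pert}
Let $R$ satisfy (\ref{R}), and set $C_0=A(3+2\max|R|)$. For small $\epsilon>0$, the curves $R+\epsilon e^{-C_0s}I$ and $R-\epsilon e^{C_0s}I$ satisfy (\ref{R}).
\end{lem}

\begin{proof}
Both have the form $R+\kappa I$ with $|\kappa|\le1$ and $\dot\kappa=-C_0|\kappa|$. Replacing $R$ by $R+\kappa I$ lowers the right hand side of (\ref{R}) by at most $A\big(2|\kappa|(1+|R|)+\kappa^2\big)|\eta|^2\le C_0|\kappa||\eta|^2$.
\end{proof}

\section{Paraboloids and the lower bound}\label{secL}

Given a $C^1$ curve $B(s)$ of symmetric matrices, we attach to each characteristic the moving paraboloid
$$
Q_s(y)=z(s)+p(s)\cdot\xi+\tfrac12B(s)[\xi],\qquad \xi=y-q(s).
$$
We have $\partial_yQ=p+B\xi$, and (\ref{HS}) gives
\begin{equation}\label{dQ}
\partial_sQ=-H_s(q,p)-dH_s(q,p)\cdot(\xi,B\xi)+\tfrac12\dot B[\xi].
\end{equation}
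By Taylor's formula,
\begin{equation}\label{taylor}
\partial_sQ+H(s,y,\partial_yQ)=\int_0^1(1-\lambda)\Big(\dot B[\xi]+d^2H_s(q+\lambda\xi,p+\lambda B\xi)[(\xi,B\xi)]\Big)d\lambda .
\end{equation}
In this section and the next, $B$ is positive definite on $[0,T]$ and satisfies (\ref{B}). Then $Q$ is a classical super-solution. For now, $u_0$ is only assumed Lipschitz.

In the spirit of \cite{LL,ENS}, we introduce the least height at which a paraboloid lies above $v$:
$$
U(s,q,p):=\max_y\Big(v(s,y)-p\cdot(y-q)-\tfrac12B(s)[y-q]\Big).
$$
Thus $Q_s\ge v_s$ if and only if $z(s)\ge U(s,q(s),p(s))$. We have $U(s,q,p)\ge v(s,q)$, and $U$ is \emph{convex in $p$}. Maximizers satisfy $|y-q|\le C(1+|p|)$, so $U$ is continuous and locally Lipschitz in $(q,p)$, uniformly in $s$.

\begin{lem}\label{barrier}
Along each orbit $\gamma$, we have $U(s,\gamma(s))\le U(r,\gamma(r))+\int_r^sL$ for $r\le s$.
\end{lem}

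\begin{proof}
Choose $z(r)=U(r,\gamma(r))$, so that $Q_r\ge v_r$. For $\epsilon>0$, the function $v(\sigma,y)-Q_\sigma(y)-\epsilon/(s-\sigma)$ has a maximum on $[r,s[\,\times\Rm^d$, because $v$ is Lipschitz and $Q$ grows quadratically. This maximum cannot occur at a time $\sigma>r$, because $v$ is a viscosity sub-solution and $Q+\epsilon/(s-\sigma)$ is a strict classical super-solution. Letting $\epsilon\to0$, we get $Q_s\ge v_s$.
\end{proof}

Convexity in $p$ allows us to pass from orbits to martingale orbits.

\begin{lem}\label{jensen}
Let $f(s,q,p)$ and $\ell(s,q,p)$ be continuous and locally Lipschitz in $(q,p)$, uniformly in $s$, with $f$ convex in $p$. Assume that $f(s,\gamma(s))\le f(r,\gamma(r))+\int_r^s\ell$ along all orbits, for $r\le s$. Then each martingale orbit satisfies
$$
f(s,\gamma(s))\le\Em\Big(f(r,\gamma(r))+\int_r^s\ell(\sigma,\gamma(\sigma))\,d\sigma\ \Big|\ \mF_s\Big).
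$$
\end{lem}

\begin{proof}
Take a regular subdivision $(s_k)$ of $[r,s]$, of step $h$, and write $J=[s_k,s_{k+1}]$. Let $\tilde\gamma$ be the orbit such that $\tilde\gamma(s_k)=\gamma(s_k)$, and set
$$
\hat p=p(s_k)-\int_J\partial_qH(\sigma,\gamma(\sigma))\,d\sigma,\qquad e_k=h^2+\int_J|p(\sigma)-p(s_k)|\,d\sigma.
$$
We have $\int_J|\gamma-\tilde\gamma|\le Ce_k$. Hence $(q(s_{k+1}),\hat p)$ is within $Ce_k$ of $\tilde\gamma(s_{k+1})$, and the hypothesis applied to $\tilde\gamma$ gives
$$
f(s_{k+1},q(s_{k+1}),\hat p)\le f(s_k,\gamma(s_k))+\int_J\ell(\sigma,\gamma(\sigma))\,d\sigma+Ce_k .
$$
By (\ref{mart}), $p(s_{k+1})=\Em(\hat p\,|\,\mF_{s_{k+1}})$, while $q(s_{k+1})$ is $\mF_{s_{k+1}}$-measurable. By Jensen's inequality, $f(s_{k+1},\gamma(s_{k+1}))$ is at most the conditional expectation of the left hand side given $\mF_{s_{k+1}}$. We now condition on $\mF_s$ and sum over $k$. The error $\sum\Em\,e_k$ is $O(\sqrt h)$ by (\ref{incr}).
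\end{proof}

For a martingale characteristic ending at $(t,x)$, define the defect $\delta(s)=z(s)-U(s,\gamma(s))$. The two lemmas give
\begin{equation}\label{defect}
\Em(\delta(r)\,|\,\mF_s)\le\delta(s)\qquad(r\le s).
\end{equation}
Using the convexity of $U$ once more, we obtain the lower bound
\begin{equation}\label{lower}
\mA(\gamma)\ \ge\ U(t,x,\Em\,p(t))+\Em\,\delta(t)\ \ge\ v(t,x)+\Em\,\delta(0).
\end{equation}
If $u_0$ is $B(0)$-semi-concave, then $\delta(0)=0$, and so $\mA(\gamma)\ge v(t,x)$.

\section{Trees of characteristics}\label{secT}

We study one step of the construction. Set $\beta=2+\max|B|$.

\begin{prop}\label{step}
There is $h_0>0$, depending only on $A$ and $\beta$, with the following property. Let $h\le h_0$ and $[s,s+h]\subset[0,T]$, and let $w_s$ be $\Lambda$-Lipschitz and $B(s)$-semi-concave. For $t\in[s,s+h]$, let $w(t,x)$ be the least value of $z(t)$ among the characteristics which start from $\Gamma(w_s)$ at time $s$ and satisfy $q(t)=x$. Then:
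\begin{enumerate}
\item[(a)] The minimum exists and $w$ is Lipschitz. The function $w_t$ is $B(t)$-semi-concave, with Lipschitz constant $\Lambda_t:=(\Lambda+1)e^{A(t-s)}-1$.
\item[(b)] Each point of $\Gamma(w_t)$ above $x$ is a convex combination of the end points of at most $d+1$ such characteristics.
\item[(c)] We have $\partial_tw+H(t,x,\partial_xw)\le Ch$ in the viscosity sense on $]s,s+h[\,\times\Rm^d$. The constant $C$ depends only on $A$, on an upper bound of $\Lambda$, and on the $C^1$ norm of $B$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: $w$ is a marginal function.} Define
$$
\hat U(q,p)=\max_y\Big(w_s(y)-p\cdot(y-q)-\tfrac\beta2|y-q|^2\Big).
$$
The maximized function is strongly concave, so the maximizer is unique and depends continuously on $(q,p)$. Write it as $q+\xi$. Then $\hat U$ is $C^1$, and $d\hat U=(p+\beta\xi)\cdot dq-\xi\cdot dp$. Moreover $\xi=0$ if and only if $p\in Dw_s(q)$, in which case $\hat U(q,p)=w_s(q)$.

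Let $(q,p)$ be the orbit which passes through $(x,\pi)$ at time $t$, and set
$$
F(t,x,\pi)=\hat U(q(s),p(s))+\int_s^tL .
$$
This function is $C^1$. The differential of the integral is $\pi\cdot dx-H(t,x,\pi)\,dt-p(s)\cdot dq(s)$, hence
\begin{equation}\label{dF}
dF=\pi\cdot dx-H(t,x,\pi)\,dt+\xi\cdot\big(\beta\,dq(s)-dp(s)\big).
\end{equation}
For $|p|\ge\Lambda$, we have $\hat U(q,p)\ge w_s(q)+(|p|-\Lambda)^2/2\beta$. On the other hand,
$$
\Big|\int_s^tL\,\Big|\le2Ahe^{2Ah}(1+|p(s)|)^2,\qquad |q(s)-x|\le Ahe^{Ah}(1+|p(s)|).
$$
So $F$ is coercive in $\pi$ if $h_0$ is small, and it has a minimum in $\pi$.

Since $|d^2H_t|\le A$, the matrix $\beta\,\partial_\pi q(s)-\partial_\pi p(s)$ is $-I+O(h)$, and it is invertible if $h_0$ is small. By (\ref{dF}), each minimizer thus has $\xi=0$. It corresponds to a characteristic issued from $\Gamma(w_s)$, and $F=z(t)$ for all such characteristics. Therefore
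$$
w(t,x)=\min_\pi F(t,x,\pi),
$$
and the minimizers satisfy $|\pi|\le\Lambda_t$ by (\ref{gron}).

By (\ref{dF}) and the fact on marginal functions, $Dw_t(x)$ is the convex hull of the minimizers $\pi$. In the open strip, $Dw(t,x)$ is the convex hull of the corresponding vectors $(-H(t,x,\pi),\pi)$. This proves the Lipschitz bounds and, by Carath\'eodory's theorem, statement (b).

\medskip
\emph{Step 2: if the paraboloid $Q$ of an arbitrary characteristic satisfies $Q_s\ge w_s$, then $Q_t\ge w_t$ for all $t\in[s,s+h]$.} Fix $(t,x)$. Let $(\tilde q,\tilde p,\tilde z)$ be the characteristic which passes through $(x,\partial_yQ_t(x),Q_t(x))$ at time $t$. Let $\tilde Q$ be its paraboloid, built with the matrix $b(r)I$ in place of $B(r)$, where
$$
b(r)=\beta-A(1+\beta^2)(r-s).
$$
For small $h_0$, we have $b(r)\in[\beta-1,\beta]$. Then $\dot b\le-A(1+b^2)$, so that $\tilde Q$ is a \emph{sub}-solution by (\ref{taylor}).

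The function $\tilde Q_r-Q_r$ is a strongly convex quadratic polynomial. At its minimum point, the two gradients agree, hence $\partial_r(\tilde Q-Q)\le0$ there. Its minimal value is therefore non-increasing in $r$, and it vanishes at $r=t$. We deduce that $\tilde Q_s\ge Q_s\ge w_s$. As $b(s)=\beta$, this means that $\tilde z(s)\ge\hat U(\tilde q(s),\tilde p(s))$. Finally,
$$
w(t,x)\le F(t,x,\tilde p(t))\le\tilde z(t)=Q_t(x).
$$

This applies in particular to a minimizing characteristic ending at $(t,x)$. Its paraboloid $Q_t$ then touches $w_t$ from above at $x$. Since $x$ is arbitrary, $w_t$ is $B(t)$-semi-concave, and (a) is proved.

\medskip
\emph{Step 3: proof of (c).} Let $(\tau,\pi)$ be a super-differential of $w$ at a point $(t,x)$ of the open strip. By Step 1, it is a convex combination $\sum\lambda_i(-H(t,x,\pi_i),\pi_i)$, where the $\pi_i$ are the final momenta of minimizing characteristics. Let $Q^i$ be their paraboloids.

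The function $\sum\lambda_iQ^i_s$ is a paraboloid with Hessian $B(s)$, which lies above $w_s$, and whose gradient at $x$ is $\pi+O(h)$. It is thus the initial value $Q_s$ of the paraboloid of a characteristic with $q(s)=x$ and $p(s)=\pi+O(h)$. Integrating (\ref{dQ}) at $y=x$, and using Step 2 in the second line, we get
\begin{align*}
w(t,x)&=Q^i_t(x)=Q^i_s(x)-(t-s)\big(H(t,x,\pi_i)+O(h)\big),\\
w(t,x)&\le Q_t(x)=\textstyle\sum\lambda_iQ^i_s(x)-(t-s)\big(H(t,x,\pi)+O(h)\big).
\end{align*}
We average the first line and compare with the second. This gives $H(t,x,\pi)\le\sum\lambda_iH(t,x,\pi_i)+O(h)$, that is, $\tau+H(t,x,\pi)\le Ch$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{struct} and \ref{conv}}\label{secP}

We denote by $\Lambda$ the Lipschitz constant of $u_0$.

\subsection{The case where $R$ is positive definite}

Fix $t\in\,]0,T]$, and let $h=t/n\le h_0$. Starting from $u_0$, we apply Proposition \ref{step} on the $n$ successive intervals of length $h$. This defines a function $w^n$ on $[0,t]\times\Rm^d$, whose Lipschitz constants in space are at most $(\Lambda+1)e^{AT}-1$.

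By (b) and induction, each point of $\Gamma(w^n_t)$ is the root of a tree of the kind described in Theorem \ref{struct}(i). By (\ref{lower}), all trees lie above $v$, so $w^n_t\ge v_t$. By (c) and the comparison principle, $\sup(w^n-v)$ increases by at most $Ch^2$ on each interval. Hence
$$
v_t\le w^n_t\le v_t+Ct^2/n .
$$
This proves (i), and shows that $v_t$ is $B(t)$-semi-concave.

Now let $\pi\in Dv_t(x)$. The function $v_t(y)-\pi\cdot(y-x)-\frac\beta2|y-x|^2$ is strongly concave and maximal at $x$. Let $x_n$ be the maximum point of the same expression with $w^n_t$ in place of $v_t$. Then $x_n\to x$, and $\pi_n:=\pi+\beta(x_n-x)$ belongs to $Dw^n_t(x_n)$. Take a tree with root $(x_n,\pi_n,w^n_t(x_n))$.

The momenta of these trees are uniformly bounded by (\ref{gron}), and the graph of $Du_0$ is closed. Lemma \ref{compact} in the appendix thus provides a martingale characteristic ending at $(t,x)$, with $\mA(\gamma)=v(t,x)$ and $\Em\,p(t)=\pi$. Together with (\ref{lower}), this proves Theorem \ref{main} in the present case.

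Conversely, let $\gamma$ be a minimizer. As $\delta(0)=0$, (\ref{defect}) gives $\delta(s)\ge0$ and $\Em\,\delta(s)\le\Em\,\delta(t)$. Equality in (\ref{lower}) forces $\Em\,\delta(t)=0$ and $U(t,x,\Em\,p(t))=v(t,x)$. The latter means that $\Em\,p(t)\in Dv_t(x)$, which completes (ii). The former gives $z(s)=U(s,\gamma(s))$ almost surely.

By Lemma \ref{pert}, there is a second solution $B'>B$ of (\ref{B}), and the same argument gives $z(s)=U'(s,\gamma(s))$ for the associated function $U'$. If $y$ is a maximizer in the definition of $U'(s,q,p)$, then
$$
U(s,q,p)\ge U'(s,q,p)+\tfrac12(B'(s)-B(s))[y-q].
$$
At $\gamma(s)$, we thus have $y=q(s)$. This implies $z(s)=v(s,q(s))$ and $p(s)\in Dv_s(q(s))$, which is (iii).\qed

\subsection{The general case of Theorem \ref{main}}

We use the positive definite solution $R+\epsilon e^{-C_0s}I$ of (\ref{R}), and write $R_0=R(0)$.

\emph{Lower bound.} For $p\in Du_0(q)$, we have
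$$
u_0(q+R_0\eta)\le u_0(q)+p\cdot R_0\eta+\tfrac12R_0[\eta].
$$
Indeed, this follows from Hypothesis \ref{h2} at points of differentiability, and it is preserved by limits and by convex combinations. Setting $y=q+(R_0+\epsilon I)\eta$ in the definition of $U$, we deduce
$$
U(0,q,p)\le u_0(q)+\max_\eta\big(2\Lambda\epsilon|\eta|-\tfrac\epsilon2|\eta|^2\big)=u_0(q)+2\Lambda^2\epsilon .
$$
By (\ref{lower}), each martingale characteristic satisfies $\mA(\gamma)\ge v(t,x)-2\Lambda^2\epsilon$, and $\epsilon$ is arbitrary.

\emph{Existence of a minimizer.} The function $u^\epsilon(x)=\min_y\big(u_0(y)+|x-y|^2/2\epsilon\big)$ is $\Lambda$-Lipschitz and converges uniformly to $u_0$. Replacing $y$ by $y+R_0\eta$, we find that $u^\epsilon(x+(R_0+\epsilon I)\eta)-\frac12(R_0+\epsilon I)[\eta]$ equals
$$
\min_y\Big(u_0(y+R_0\eta)-\tfrac12R_0[\eta]+(x-y)\cdot\eta+|x-y|^2/2\epsilon\Big),
$$
which is concave in $\eta$. The positive definite case therefore applies to $u^\epsilon$. It gives minimizers $\gamma^\epsilon$, with uniformly bounded momenta, whose actions converge to $v(t,x)$.

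Each minimizer $y$ in the definition of $u^\epsilon(q)$ satisfies $|y-q|\le2\Lambda\epsilon$ and $(q-y)/\epsilon\in Du_0(y)$. So $Du^\epsilon(q)$ lies in the convex hull of the sets $Du_0(y)$, $|y-q|\le2\Lambda\epsilon$. Since $Du_0$ is upper semi-continuous with compact convex values, the limit given by Lemma \ref{compact} is a martingale characteristic of $u_0$. Its action is $v(t,x)$.\qed

\subsection{Proof of Theorem \ref{conv}}

Sufficiency is Theorem \ref{struct}(ii), applied with initial time $s$.

For necessity, fix $s<T$ and $(q,p)$. Let $\psi$ be a smooth concave function on $[0,\infty[$, equal to the identity near $0$ and constant near infinity. The function
$$
f(y)=p\cdot(y-q)+\psi\big(\tfrac12B(s)[y-q]\big)
$$
is Lipschitz and has bounded second derivative. It satisfies $d^2f\le B(s)$, with equality at $q$. The solution issued from $f$ at time $s$ is classical for a short time, and it is $B(t)$-semi-concave by assumption.

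Let $(\xi(t),\eta(t))$ solve the linearized system along the orbit of $(q,p)$, with $\eta(s)=B(s)\xi(s)$. This vector remains tangent to the graph of the differential of the solution. Hence $B(t)[\xi(t)]-\eta(t)\cdot\xi(t)$ is non-negative for $t\ge s$ close to $s$, and it vanishes at $t=s$. Its derivative at $s$ is
$$
\dot B[\xi]+B\xi\cdot\dot\xi-\dot\eta\cdot\xi=\dot B[\xi]+d^2H_s(q,p)[(\xi,B\xi)],
$$
which must be non-negative. This is (\ref{B}), and it extends to $s=T$ by continuity.\qed

\section{The ergodic problem}\label{secE}

We prove Theorem \ref{mather}. By \cite{LPV}, the equation $H(x,du)=\bar H(P)$ has a Lipschitz viscosity solution $u$ such that $u-P\cdot x$ is periodic. Moreover, the solution $v$ of (\ref{HJ}) with $u_0=P\cdot x$ satisfies $v(t,0)/t\to-\bar H(P)$. Denote by $a$ the supremum over $\mM$ and by $c$ the infimum over $\varphi$ which appear in the statement. We show that $\bar H(P)\le a\le c\le\bar H(P)$.

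\emph{First inequality.} We have $|\partial_tv|\le\max|H(\cdot,P)|$ by comparison, so $v$ is Lipschitz on $[0,\infty[\,\times\Rm^d$ by coercivity. Theorems \ref{main} and \ref{struct} apply for all times, with the constant matrix $R$. Let $\gamma$ be a minimizer ending at $(t,0)$, and let $\mu_t$ be the average over $s\in[0,t]$ of the laws of $\gamma(s)$ on $\Tm^d\times\Rm^d$. By Theorem \ref{struct}(iii), all the measures $\mu_t$ are supported in one compact set $K$. Since $q(0)=-\int_0^t\partial_pH\,ds$, we have
$$
\int(P\cdot\partial_pH-L)\,d\mu_t=-v(t,0)/t .
$$
If $f$ is smooth and convex in $p$, then Lemma \ref{jensen} with $\ell=X_Hf$ gives $\int X_Hf\,d\mu_t\ge-2\max_K|f|/t$. Each limit point $\mu$ as $t\to\infty$ thus belongs to $\mM$ and satisfies $\int(P\cdot\partial_pH-L)\,d\mu=\bar H(P)$.

\emph{Second inequality.} Let $\varphi$ be smooth and periodic, with $d^2\varphi\ge-R^{-1}$. The function $f(q,p)=\varphi(q-Rp)+\frac12R[p-P]$ is convex in $p$. Write $y=q-Rp$ and $\pi=P+d\varphi(y)$. Then $\partial_qf=\pi-P$ and $\partial_pf=R(p-\pi)$. As $\partial_pG=\partial_pH+R\,\partial_qH$, we get
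$$
X_Hf+P\cdot\partial_pH-L=G(y,p)+\partial_pG(y,p)\cdot(\pi-p)\le G(y,\pi).
$$
Integrating against $\mu\in\mM$ gives $a\le c$.

\emph{Third inequality.} Set $\hat u(y)=\max_x\big(u(x)-\frac12R^{-1}[x-y]\big)$. This function is Lipschitz, $\hat u-P\cdot y$ is periodic, and $\hat u+\frac12R^{-1}[y]$ is convex. If $p=d\hat u(y)$ exists, the maximum is reached at $x=y+Rp$, and $p$ is a super-differential of $u$ at $x$. Hence $G(y,p)=H(x,p)\le\bar H(P)$. Since $G$ is convex in $p$, the mollifications of $\hat u-P\cdot y$ show that $c\le\bar H(P)$.

Finally, $\bar H$ is convex as a maximum of affine functions.\qed

\medskip
Invariant measures are not sufficient here. If $G$ is a Tonelli Hamiltonian, the maximum over invariant measures is Mather's function $\alpha(P)$ of $G$, because the shear $(y,p)\mapsto(y+Rp,p)$ preserves their mean actions and rotation vectors. Take $d=1$, $G=p^2/2+W(y)$ with $W$ non-constant, and $R=r$. The constraint on $\varphi$ forces $|\varphi'|\le1/r$. So $\bar H(P)$ tends to $P^2/2+\max W$ as $r\to\infty$, and this exceeds $\alpha(P)$ when $P\neq0$.

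\section{The Hopf formula and the heat equation}\label{secH}

\subsection{The Hopf formula}

Let $H=H(t,p)$, let $u_0$ be concave, and set $u_0^*(p)=\inf_x(p\cdot x-u_0(x))$. Each bounded martingale $p(s)=\Em(p(0)\,|\,\mF_s)$ defines a martingale orbit through (\ref{mart}). Since $\dot q(s)$ is $\mF_s$-measurable,
$$
\Em\int_0^tp(s)\cdot\dot q(s)\,ds=\Em\big(p(0)\cdot(x-q(0))\big).
$$
We have $U(0,q,p)\le p\cdot q-u_0^*(p)$. So Lemmas \ref{barrier} and \ref{jensen} show that $v(t,x)$ is at most the expectation in (\ref{hopf}) below. For a martingale characteristic, $u_0(q(0))=p(0)\cdot q(0)-u_0^*(p(0))$, and this expectation is equal to the action. Theorem \ref{main} thus gives
\begin{equation}\label{hopf}
v(t,x)=\min\ \Em\Big(p(0)\cdot x-u_0^*(p(0))-\int_0^tH(s,p(s))\,ds\Big),
\end{equation}
where the minimum is over all bounded martingales.

Assume now that $H=H(p)$. As $p\cdot x-u_0^*(p)$ is convex in $p$, Jensen's inequality bounds this expectation from below by the time average of $\Em\big(p(s)\cdot x-u_0^*(p(s))-tH(p(s))\big)$. Constant martingales then suffice, and we recover the formula of Hopf \cite{Hopf}:
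$$
v(t,x)=\min_p\big(p\cdot x-u_0^*(p)-tH(p)\big).
$$

\subsection{Proof of Theorem \ref{heat}}

Write $p=(p_1,p_2,p_3)\in\mathbb C^2\times\Rm$, and set
$$
H(t,p)=-\chi\Big(\big(|p_1|^2-e^{-2t}\big)^2+\big|p_2-e^{-2t}p_1^2\big|^2\Big),
$$
where $\chi$ is smooth, non-decreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty[$. Hypothesis \ref{h1} holds, and we are in case (c). We have $H\le0$, and $H_t$ vanishes exactly on
$$
Z_t=\{(e^{-t}e^{i\theta},e^{-4t}e^{2i\theta},p_3):\ \theta,p_3\in\Rm\}.
$$
In particular, $\partial_pH=0$ on $Z_t$. The curve $c(t,\cdot)$ lies in $Z_t$.

Let $K=Du_0(0)$ be the convex hull of $c(0,\cdot)$. Then $u_0^*=0$ on $K$, and $Du_0(q)\subset K$ for all $q$. So the action of a martingale characteristic ending at $(t,0)$ is $-\Em\int_0^tH\,ds\ge0$.

Let $\theta(s)$ be a Brownian motion with generator $\partial_\theta^2$, run backward from $\theta(t)=\theta_0$. Then $q(s)=0$, $p(s)=c(s,\theta(s))$ is a martingale characteristic of action zero. Hence $v(t,0)=0$. By Theorem \ref{struct}(ii), $Dv_t(0)$ contains the curve $c(t,\cdot)$, and therefore its convex hull.

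Conversely, consider any minimizer. For $s$ in a set $S\subset\,]0,t[$ of full measure, we have $p(s)\in Z_s$ almost surely, which defines an angle $\theta(s)$. For these times, $\Em|p_1(0)|^2\ge\Em|p_1(s)|^2=e^{-2s}$. Letting $s\to0$ and using $p(0)\in K$, we get $|p_1(0)|=1$. Since the points of the unit circle are extremal in the disk, $p(0)=c(0,\theta(0))$ for some angle $\theta(0)$. We add $0$ to $S$.

Let $r<s$ belong to $S$, and set $\tau=s-r$ and $\Delta=\theta(r)-\theta(s)$. The martingale property of $p_1$ and $p_2$ reads
$$
\Em(e^{i\Delta}\,|\,\mF_s)=e^{-\tau},\qquad \Em(e^{2i\Delta}\,|\,\mF_s)=e^{-4\tau}.
$$
It follows that
$$
\Em\big(|e^{i\Delta}-1|^4\,\big|\,\mF_s\big)=6-8e^{-\tau}+2e^{-4\tau}=O(\tau^2).
$$
A smooth function $f$ on the circle satisfies
$$
f(\theta+\Delta)=f(\theta)+f'(\theta)\sin\Delta+f''(\theta)(1-\cos\Delta)+O(|e^{i\Delta}-1|^3).
$$
By H\"older's inequality, we obtain
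$$
\Em\big(f(\theta(r))\,\big|\,\mF_s\big)=f(\theta(s))+\tau f''(\theta(s))+O(\tau^{3/2}),
$$
with a constant controlled by the $C^3$ norm of $f$.

We apply this on each interval $[s_k,s_{k+1}]$ of a fine subdivision of $[r,s]$ by points of $S$, to the function $e^{(s_k-r)\partial_\theta^2}f$, and we sum. In the limit,
$$
\Em\big(f(\theta(r))\,\big|\,\mF_s\big)=\big(e^{(s-r)\partial_\theta^2}f\big)(\theta(s)).
$$
So $\theta$ is a Brownian motion in reversed time. Taking $r=0$ and $f=c(0,\cdot)$ gives $p(s)=c(s,\theta(s))$ for $s\in S$. Consequently $\Em\,p(t)=\Em\,p(s)$ lies in the convex hull of $c(s,\cdot)$. We let $s\to t$ and conclude by Theorem \ref{struct}(ii).\qed

\appendix
\section{A compactness lemma}

The following is a variant of the compactness theorem of Meyer and Zheng \cite{MZ}.

\begin{lem}\label{compact}
Let $\gamma_n$ be martingale orbits ending at $(t,x_n)$, with $x_n\to x$ and uniformly bounded momenta. There are a martingale orbit $\gamma$ ending at $(t,x)$ and a subsequence along which $\big(\gamma_n(0),\int_0^tL(s,\gamma_n)\,ds\big)$ converges in law to $\big(\gamma(0),\int_0^tL(s,\gamma)\,ds\big)$, and $\Em\,p_n(t)\to\Em\,p(t)$.
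\end{lem}

\begin{proof}
By (\ref{incr}), the random element $p_n$ of $L^2([0,t])$ is within $C\sqrt h$, in mean square, of a bounded step function of step $h$. For each $h$, these step functions form a compact set which does not depend on $n$. The laws of the $p_n$ are therefore tight in $L^2([0,t])$. The curves $q_n$ are equi-Lipschitz. By the theorems of Prokhorov and Skorokhod, we may assume that $(q_n,p_n,p_n(0))$ converges almost surely in $C^0\times L^2\times\Rm^d$ to some $(q,p,\pi)$. The first equation in (\ref{mart}) and the integrals of $L$ and $\partial_qH$ pass to the limit.

Let $\mF_0$ be the whole $\sigma$-algebra. For $s>0$, let $\mF_s$ be the completed $\sigma$-algebra generated by the restriction of $(q,p)$ to $[s,t]$. For $r<s<t$, and for each bounded continuous function $\Phi$ of this restriction, we have
$$
\Em\Big(\Phi\int_r^s\Big(p(\sigma)-\pi+\int_0^\sigma\partial_qH\Big)d\sigma\Big)=0,
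$$
because the same identity holds for each $\gamma_n$.

Let $s$ be a Lebesgue point of the map $\sigma\mapsto p(\sigma)$, with values in the square integrable random variables. Averaging on the right of $s$ shows that $p(s)$ is $\mF_s$-measurable. Dividing the last identity by $s-r$ and letting $r\to s$ gives the second equation in (\ref{mart}), with $\pi$ in place of $p(0)$. On the remaining null set of times we define $p(s)$ by this equation, with $p(0)=\pi$. This does not change the integrals. Finally,
$$
\Em\,p_n(t)=\Em\Big(p_n(0)-\int_0^t\partial_qH(s,\gamma_n)\,ds\Big)\longrightarrow\Em\,p(t).\qedhere
$$
\end{proof}

\end{document}
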